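\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}

\title{Sharp Prediction Error Bounds for the TREX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The TREX is an estimator for sparse linear regression that is designed to work without tuning. Its known prediction bounds, due to Bien, Gaynanova, Lederer, and M\"uller, require conditions on the signal strength and involve a data-dependent quantity $\hat u$ whose size was left open. We prove sharper, two-sided bounds that need no such conditions, and we determine the size of $\hat u$. It is much larger than the effective noise that it was meant to estimate. In fact, under Gaussian noise with $\log p=o(n)$, the TREX is inconsistent for every design, every regression vector, and every admissible value of its constant. The cause is an exact identity: the TREX is an estimator of square-root LASSO type with one coordinate displaced by the residual standard deviation. Undoing this displacement and decreasing the constant yields the fast rate $s(\log p)/n$. We also give two-sided bounds for arbitrary norm penalties.

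\medskip\noindent
\textbf{Keywords:} TREX, square-root LASSO, oracle inequalities, lower bounds.
\end{abstract}

\section{Introduction}
Penalized estimators such as the LASSO \cite{Tib96} are standard tools for regression with many predictors. Their guarantees require a tuning parameter that is matched to the noise, and the noise is not observed. The TREX \cite{LM15} was proposed as a way around this difficulty: it estimates the appropriate tuning parameter inside its own objective function.

Bien, Gaynanova, Lederer, and M\"uller \cite{BGLM} proved prediction bounds for the TREX. These look like the bounds for the LASSO, except that a quantity $\hat u$, computed from the TREX residual, takes the place of the tuning parameter. The bounds give the usual rates if $\hat u$ is comparable to the effective noise $\|X^\top\varepsilon\|_\infty$. Whether this is so is the main question left open in \cite{BGLM}. A second question raised there is whether the conditions on the signal strength can be dropped.

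This paper answers both questions for the TREX. It makes three contributions.
\begin{itemize}
\item We sharpen the fast-rate bound of \cite{BGLM}. We remove its conditions on the signal and on $\hat u$, we replace the factor of order $s/\nu^2$ in front of $\hat u^2$ by the optimal constant, and we give a matching lower bound (Theorem~\ref{thm:main}).
\item We eliminate $\hat u$. The prediction loss is at least of the order of the noise variance, up to a term in the effective noise. We find the threshold on the design and support below which it is also at most of this order (Theorem~\ref{thm:free}).
\item We trace the error to a single coordinate (Theorem~\ref{thm:rep}). Correcting that coordinate gives fast rates for prediction and estimation, without $\hat u$ and without conditions on the signal strength (Theorem~\ref{thm:corr}).
\end{itemize}
Thus, the existing bounds can be improved, but no analysis can give the TREX itself the rates of the LASSO.

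After fixing notation and reviewing the literature, we reformulate the TREX in Section~\ref{sec:review}. Section~\ref{sec:theory} contains the bounds, Section~\ref{sec:norms} treats general norm penalties, and Section~\ref{sec:disc} is a discussion. Proofs are collected in the Appendix.

\subsection*{Framework and Notation}
The data follow the model
\[
Y=X\beta^*+\varepsilon ,
\]
where the columns $x_1,\dots,x_p$ of $X\in\R^{n\times p}$ have Euclidean norm $\sqrt n$. The support of $\beta^*$ is $S$, and $s:=|S|$. Unless a distribution is specified, all statements are deterministic and hold for every $\varepsilon\in\R^n$. We write
\[
\sigma:=\frac{\|\varepsilon\|_2}{\sqrt n},\qquad
\omega:=\frac{\|X^\top\varepsilon\|_\infty}{n}
\]
for the realized noise level and the normalized effective noise, and
\[
E(\beta):=\frac{\|X\beta-X\beta^*\|_2}{\sqrt n},\qquad
R(\beta):=\frac{\|Y-X\beta\|_2}{\sqrt n}.
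\]
The prediction loss of $\beta$ is $E(\beta)^2$. By the triangle inequality,
\begin{equation}\label{eq:tri}
|R(\beta)-\sigma|\le E(\beta)\le R(\beta)+\sigma,\qquad E(\beta)\le\|\beta-\beta^*\|_1 .
\end{equation}
For i.i.d.\ $\mathcal N(0,\sigma_0^2)$ noise, $\sigma\to\sigma_0$ in probability and $\omega=O_P(\sigma_0\sqrt{\log(2p)/n})$.

The vector $\eta_T$ agrees with $\eta$ on the index set $T$ and is zero elsewhere. We call $T$ \emph{compatible with constant $\nu>0$} \cite{BvdG} if
\[
\nu\|\eta_T\|_1\le\sqrt{|T|}\,\|X\eta\|_2/\sqrt n
\quad\text{whenever}\quad\|\eta_{T^c}\|_1\le3\|\eta_T\|_1 .
\]
For nonempty $T$, testing a coordinate vector shows that $\nu\le\sqrt{|T|}$.

\subsection*{Related Literature}
The closest work is \cite{BGLM}. We know of no later prediction bound for the TREX and of no lower bound; see also the survey \cite{WW20}. The computation of the TREX is studied in \cite{BGLM18,CM18}. From \cite{BGLM18} we take the device of replacing the maximum in the denominator by a single signed column. The square-root LASSO \cite{BCW} and the scaled LASSO \cite{SZ} adapt to the noise level, and our proof of Theorem~\ref{thm:corr} follows the pattern of \cite{BCW}. LASSO calibration schemes with finite-sample guarantees are given in \cite{CLW,LV21}. The necessity of compatibility for the LASSO is shown in \cite{Bel18,vdG18}, and our proof of Theorem~\ref{thm:free}(iv) borrows the large-signal idea of \cite{Bel18}.

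\section{A Brief Review and a Reformulation of the TREX}\label{sec:review}
In our notation, the LASSO and the square-root LASSO are
\[
\tilde\beta(\lambda)\in\argmin_\beta\big\{\|Y-X\beta\|_2^2+2\lambda\|\beta\|_1\big\},\qquad
\bar\beta(\gamma)\in\argmin_\beta\big\{nR(\beta)+\gamma\|\beta\|_1\big\}.
\]
For Gaussian noise, suitable tuning parameters are $\lambda\asymp\sigma_0\sqrt{n\log p}$ and $\gamma\asymp\sqrt{n\log p}$. A TREX solution $\hat\beta$ is a minimizer of
\[
F(\beta):=\frac{\|Y-X\beta\|_2^2}{c\,\|X^\top(Y-X\beta)\|_\infty}+\|\beta\|_1 ,
\]
where $c\in(0,2)$. The default is $c=1/2$. As in \cite{CM18}, a fraction with zero denominator is read as $0$ if $Y=X\beta$ and as $+\infty$ otherwise. Then $F$ is lower semicontinuous and coercive, so solutions exist. The quantity in question is
\[
\hat u:=\|X^\top(Y-X\hat\beta)\|_\infty .
\]

Let $W:=\{\pm e_1,\dots,\pm e_p\}$ be the set of signed coordinate vectors. Choose any $\hat w\in W$ with $\hat w^\top X^\top(Y-X\hat\beta)=\hat u$, and set
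\begin{equation}\label{eq:corr}
\hat t:=\frac{\|Y-X\hat\beta\|_2^2}{2\hat u},\qquad
\check\beta:=\hat\beta+\hat t\,\hat w ,
\end{equation}
with $\hat t:=0$ if $\hat u=0$. We call $\check\beta$ the \emph{corrected TREX}. It is computed from the data and differs from $\hat\beta$ in at most one coordinate.

\begin{theorem}\label{thm:rep}
For $b\in\R^p$ and $w\in W$, let $G(b,w):=\frac2cR(b)+\|b-R(b)w\|_1$.
\begin{enumerate}
\item[(i)] The TREX solutions are exactly the vectors $b-R(b)w$ for which $(b,w)$ minimizes $G$. Moreover, $\min G=\min F$, the pair $(\check\beta,\hat w)$ minimizes $G$, and $\hat t=R(\check\beta)$.
\item[(ii)] Let $\gamma:=cn/(2-c)$. Suppose that a square-root LASSO solution $\bar\beta=\bar\beta(\gamma)$ satisfies $|\bar\beta_j|\ge R(\bar\beta)$ for some $j$. Then $\bar\beta-R(\bar\beta)\sign(\bar\beta_j)e_j$ is a TREX solution, and every corrected TREX is a square-root LASSO solution for this $\gamma$.
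\end{enumerate}
\end{theorem}

The TREX therefore departs from a well-tuned square-root LASSO in two ways. Its implicit tuning parameter is of order $n$ rather than $\sqrt{n\log p}$, and one coordinate is moved by a full residual standard deviation. In case (ii), it can be computed from one convex program instead of the $2p$ programs in \cite{BGLM18}.

\section{Sharp Guarantees for the TREX}\label{sec:theory}

\subsection{Review of the Known Bounds}
Define
\[
\tilde\lambda:=\max\{2\hat u,\ 8\|X^\top\varepsilon\|_\infty/c\}.
\]
Theorem~1 of \cite{BGLM} assumes
\begin{equation}\label{eq:oldass}
\omega\|\beta^*\|_1\le\sigma^2/16\qquad\text{and}\qquad\hat u\le\|X^\top Y\|_\infty/2 ,
\end{equation}
and it states that\footnote{The proof in \cite{BGLM} uses $\|X^\top(Y-X\tilde\beta(\tilde\lambda))\|_\infty=\tilde\lambda$, that is, $\tilde\lambda\le\|X^\top Y\|_\infty$. We read \eqref{eq:old1} with this restriction, which cannot be omitted. If $p=1$, $c=1/2$, $\beta^*=0$, and $\varepsilon$ is close to $x_1$, then \eqref{eq:oldass} holds and the right-hand side of \eqref{eq:old1} vanishes, while $\hat\beta$ is close to $1$.}
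\begin{equation}\label{eq:old1}
E(\hat\beta)^2\le\tfrac34E(\tilde\beta(\tilde\lambda))^2+\tfrac72\,\omega\,\|\tilde\beta(\tilde\lambda)-\beta^*\|_1 .
\end{equation}
If $S$ is also compatible with constant $\nu$, its corollary gives the fast-rate bound
\begin{equation}\label{eq:old2}
E(\hat\beta)^2\le\frac{12s\tilde\lambda^2}{\nu^2n^2}.
\end{equation}
Theorem~2 of \cite{BGLM} is the slow-rate bound
\begin{equation}\label{eq:old3}
E(\hat\beta)^2\le\big(2\omega+\max\{\hat u/n,\,2\omega/c\}\big)\|\beta^*\|_1 ,
\end{equation}
which assumes $\|X^\top X\beta^*\|_\infty\ge(1+2/c)\|X^\top\varepsilon\|_\infty$ and $\hat u\le\|X^\top Y\|_\infty$.

\subsection{Bounds That Involve $\hat u$}
We first locate $\hat u$ in terms of the residual.

\begin{lemma}\label{lem:u}
Every local minimizer $\hat\beta$ of $F$ with $F(\hat\beta)<\infty$ satisfies
\[
\frac{R(\hat\beta)}{\sqrt{2+c}}\le\frac{\hat u}{n}\le\frac{R(\hat\beta)}{\sqrt{2-c}} .
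\]
\end{lemma}

For $c=1/2$, a nonzero TREX residual thus has an uncentered correlation of at least $0.63$ in absolute value with some predictor. For pure Gaussian noise, the largest such correlation is only $O_P(\sqrt{\log(2p)/n})$. The TREX profits from a large denominator, and it distorts the fit to obtain one.

Our main upper bound is the following.

\begin{theorem}\label{thm:main}
For all $X$, $\beta^*$, $\varepsilon$, and $c\in(0,2)$, every TREX solution satisfies
\begin{equation}\label{eq:main1}
\Big(\frac{\hat u}{n}-\omega\Big)_+^2\ \le\ E(\hat\beta)^2\ \le\
\frac{2+c}{4}\,\frac{\tilde\lambda^2}{n^2}+4\omega\|\beta^*\|_1-\frac{\sigma^2}{2}.
\end{equation}
If $S$ is compatible with constant $\nu$, then also
\begin{equation}\label{eq:main2}
E(\hat\beta)\le\frac{\sqrt{2+c}}{2}\,\frac{\tilde\lambda}{n}+\frac{8\sqrt s\,\omega}{\nu}.
\end{equation}
\end{theorem}

\emph{Comparison with \eqref{eq:old1}.} If $\omega\|\beta^*\|_1\le\sigma^2/8$, which is weaker than \eqref{eq:oldass}, then \eqref{eq:main1} gives
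\begin{equation}\label{eq:clean}
E(\hat\beta)^2\le\frac{2+c}{4}\,\frac{\tilde\lambda^2}{n^2}
\end{equation}
for every design and every sparsity level. To compare, put $\Lambda:=\tilde\lambda/n\ge4\omega$. The identity $\|X^\top(Y-X\tilde\beta(\tilde\lambda))\|_\infty=\tilde\lambda$ and \eqref{eq:tri} imply
\[
\|\tilde\beta(\tilde\lambda)-\beta^*\|_1\ge E(\tilde\beta(\tilde\lambda))\ge\Lambda-\omega .
\]
The right-hand side of \eqref{eq:old1} is therefore at least $\frac34(\Lambda-\omega)^2+\frac72\omega(\Lambda-\omega)\ge\frac34\Lambda^2$. So \eqref{eq:clean} implies \eqref{eq:old1} for all $c\le1$, including the default, and it does so up to a factor of $4/3$ for $c>1$. Unlike \eqref{eq:clean}, the LASSO loss in \eqref{eq:old1} can be of order $s\Lambda^2$.

\emph{Comparison with \eqref{eq:old2}.} Let $s\ge1$. Since $8\omega\le c\Lambda$ and $\sqrt s/\nu\ge1$, inequality \eqref{eq:main2} gives $E(\hat\beta)^2\le9s\tilde\lambda^2/(\nu^2n^2)$. This improves \eqref{eq:old2} for every $c\in(0,2)$, and it uses neither condition in \eqref{eq:oldass}. More importantly, the factor $\sqrt s/\nu$ in \eqref{eq:main2} multiplies only $\omega$ and not $\hat u$.

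Parts (a) and (b) of the next example show that both inequalities in \eqref{eq:main1} can be equalities. Hence, for every $c$, neither constant in front of $\hat u$ can be improved.

\begin{example}\label{ex}
Let $X^\top X=nI_p$ and $X^\top\varepsilon=0$.
\begin{enumerate}
\item[(a)] If $\beta^*=0$ and $\sigma>0$, then $E(\hat\beta)=\hat u/n=\sigma/\sqrt{1+c}$.
\item[(b)] If $\varepsilon=0$ and $\beta^*$ has $s\ge4(2/c+1)^2$ nonzero entries, all equal to one, then $E(\hat\beta)^2=(2+c)\hat u^2/n^2>0$.
\item[(c)] If $c=1/2$, $1\le s\le8$, and $|\beta^*_j|\ge4\sigma>0$ for all $j\in S$, then $E(\hat\beta)^2=\sigma^2(s+15)/(9-s)$.
\end{enumerate}
\end{example}

\subsection{Bounds That Do Not Involve $\hat u$}
For an index set $T$, let $\kappa(T)\in[0,\infty]$ be the smallest number such that
\[
\|\eta_T\|_1-\|\eta_{T^c}\|_1\le\kappa(T)\,\|X\eta\|_2/\sqrt n\qquad\text{for all }\eta\in\R^p ,
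\]
with $\kappa(T):=\infty$ if no finite number has this property. This is a reciprocal form of the compatibility constant used in \cite{Bel18}. If $T$ is compatible with constant $\nu$, then $\kappa(T)\le\sqrt{|T|}/\nu$. If $X^\top X=nI_p$, then $\kappa(T)=\sqrt{|T|}$.

\begin{theorem}\label{thm:free}
Let $c\in(0,2)$, and let $\hat\beta$ be any TREX solution.
\begin{enumerate}
\item[(i)] For all $X$, $\beta^*$, and $\varepsilon$,
\[
E(\hat\beta)\ge\frac{\sigma}{\sqrt{2+c}}-\sqrt2\,\omega .
\]
\item[(ii)] For all $X$, $\beta^*$, and $\varepsilon$,
\[
(2+c)\frac{\hat u^2}{n^2}\ge\sigma^2-4\omega\|\beta^*\|_1-\Big(2+\frac4c\Big)\omega\sigma .
\]
\item[(iii)] If $S\subseteq T$ and $\kappa(T)<2/c-1$, then
\[
\max\Big\{E(\hat\beta),\frac{\hat u}{n}\Big\}\le\frac{8\sigma}{2-c-c\kappa(T)} .
\]
\item[(iv)] If $2/c-1<\kappa(T)<\infty$, there are a vector $\theta$ supported in $T$ and a number $h>0$, both depending only on $X$, $T$, and $c$, with the following property. For $\beta^*=a\theta$, every $a>0$, and every $\varepsilon$, we have $E(\hat\beta)\ge ha-\sigma$.
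\end{enumerate}
\end{theorem}

Below the threshold $\kappa(T)=2/c-1$, the loss is of the exact order $\sigma^2$ whenever $\omega/\sigma$ is small, whatever the size of the signal. Above the threshold, the loss is not bounded in terms of the noise at all. For orthogonal design and $c=1/2$, the threshold lies at $s=9$, in agreement with Example~\ref{ex}(c). By Example~\ref{ex}(a), the constant in (i) is optimal up to the factor $\sqrt{(2+c)/(1+c)}$.

Parts (i) and (ii), together with the behavior of $\sigma$ and $\omega$ under Gaussian noise, settle the question of \cite{BGLM} about $\hat u$.

\begin{corollary}\label{cor:incons}
Let $\varepsilon\sim\mathcal N(0,\sigma_0^2I_n)$ with fixed $\sigma_0>0$, and let $\log p=o(n)$. For every sequence of designs and regression vectors, and for every choice of $c\in(0,2)$, even a data-dependent one,
\[
E(\hat\beta)^2\ge\sigma_0^2/4-o_P(1).
\]
If $c$ is fixed and $\omega\|\beta^*\|_1\le\sigma^2/16$ with probability tending to one, then $\hat u\ge n\sigma_0/3$ with probability tending to one. In that case, $\hat u/\|X^\top\varepsilon\|_\infty$ diverges at least at the rate $\sqrt{n/\log(2p)}$.
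\end{corollary}

By \eqref{eq:tri}, the TREX is also inconsistent for estimation in the $\ell_1$-norm. Adding the constraint $\|X^\top(Y-X\beta)\|_\infty\le\|X^\top Y\|_\infty$, as suggested in \cite{BGLM}, does not cure the problem. If the constraint is inactive, the solution is a local minimizer of $F$, and our proof of (i) covers local minimizers. If it is active, then
\[
E(\hat\beta)\ge\hat u/n-\omega\ge\|X^\top X\beta^*\|_\infty/n-2\omega ,
\]
which stays away from zero unless the signal vanishes in this norm.

\subsection{Bounds for the Corrected TREX}
Theorem~\ref{thm:rep} suggests a remedy: decrease $c$ and undo the displacement.

\begin{theorem}\label{thm:corr}
Suppose that each of the sets $S\cup\{j\}$, $j=1,\dots,p$, is compatible with constant $\nu$, and put $K:=\sqrt{s+1}/\nu$. If $5\omega\le c\sigma$ and $cK\le1/2$, then
\[
E(\check\beta)^2\le5c^2K^2\sigma^2,\qquad
\|\check\beta-\beta^*\|_1\le9cK^2\sigma,\qquad
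|E(\hat\beta)-\sigma|\le5cK\sigma .
\]
\end{theorem}

When the choice $c=5\omega/\sigma$ is admissible, the first bound reads
\[
E(\check\beta)^2\le\frac{125(s+1)\|X^\top\varepsilon\|_\infty^2}{\nu^2n^2}.
\]
This is the form of bound that \cite{BGLM} aimed for. The third bound shows that the correction is essential: as $cK\to0$, the loss of the uncorrected TREX is $\sigma^2(1+o(1))$. For spherically symmetric noise, $c$ can be chosen from $n$ and $p$ alone.

\begin{corollary}\label{cor:fast}
Let $X$ be fixed and satisfy the compatibility assumption of Theorem~\ref{thm:corr}, and let $\varepsilon$ be spherically symmetric. Let $\alpha\in(0,1)$, assume $n\ge200(s+1)\log(2p/\alpha)/\nu^2$, and set $c:=5\sqrt{2\log(2p/\alpha)/n}$. Then, with probability at least $1-\alpha$,
\[
E(\check\beta)^2\le\frac{250\,\sigma^2(s+1)\log(2p/\alpha)}{\nu^2n}.
\]
\end{corollary}

This rate matches that of the square-root LASSO \cite{BCW} and does not exceed it. The condition on $c$ uses some information about the noise, and no estimator can do entirely without such information. Indeed, let $X^\top X=nI_p$ and $Y=x_1+\dots+x_p$. These data arise from $\beta^*=(1,\dots,1)^\top$ with $\omega=0$, and also from $\beta^*=e_1$ with $\omega=1$. An estimator with loss at most $h(s+1)\omega^2$ in both cases must have $h\ge(p-1)/2$.

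\section{Extensions to General Norm Penalties}\label{sec:norms}
The generalized TREX of \cite{BGLM} replaces $\|\cdot\|_1$ and $\|\cdot\|_\infty$ in $F$ by a norm $\Omega$ and its dual $\Omega^*$. Multiplying $\Omega$ by a positive constant does not change the minimizers, so we may assume that
\begin{equation}\label{eq:norm}
\max\{\|X\eta\|_2:\Omega(\eta)\le1\}=\sqrt n .
\end{equation}
The $\ell_1$-norm already satisfies \eqref{eq:norm}. We define $\omega$, $\hat u$, and $\tilde\lambda$ as before, with $\Omega^*$ in place of $\|\cdot\|_\infty$.

\begin{theorem}\label{thm:gen}
For all $\beta^*$, $\varepsilon$, and $c\in(0,2)$, every generalized TREX solution satisfies $R(\hat\beta)/(2+c)\le\hat u/n\le R(\hat\beta)$,
\begin{equation}\label{eq:gen1}
\Big(\frac{\hat u}{n}-\omega\Big)_+^2\le E(\hat\beta)^2\le
\frac{(2+c)^2}{4}\,\frac{\tilde\lambda^2}{n^2}+4\omega\,\Omega(\beta^*)-\frac{\sigma^2}{2},
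\end{equation}
and
\begin{equation}\label{eq:gen2}
\frac{\sigma}{3+c}-\omega\le E(\hat\beta)\le\sigma+2\omega+c\,\Omega(\beta^*).
\end{equation}
\end{theorem}

The hypotheses of the slow-rate bound \eqref{eq:old3} and of its general-norm version in \cite{BGLM} imply $(1+2/c)\omega\le\Omega(\beta^*)$ and $\hat u/n\le\Omega(\beta^*)+\omega$. Hence they imply $\tilde\lambda/n\le4\Omega(\beta^*)$. So \eqref{eq:gen1} recovers those bounds up to a numerical constant, while it needs none of their hypotheses. The bounds in \eqref{eq:gen2} are free of $\hat u$. They show, for example, that the group TREX is inconsistent whenever $\omega\to0$ and $\sigma$ stays away from zero.

\section{Discussion}\label{sec:disc}
We have determined the prediction loss of the TREX up to constants, in terms of $\hat u$ and, below an explicit threshold, in terms of the noise alone. The results strengthen the bounds of \cite{BGLM}, and they show that the hoped-for relation $\hat u\asymp\|X^\top\varepsilon\|_\infty$ fails.

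These findings are consistent with the good variable selection reported in \cite{LM15}. In the setting of Theorem~\ref{thm:rep}(ii), the displacement leaves the support unchanged if $|\bar\beta_j|>R(\bar\beta)$. Moreover, the default $c=1/2$ corresponds to $\gamma=n/3$, which equals the customary value $\sqrt{2n\log(2p)}$ when $n=18\log(2p)$. For $p=500$, this gives $n\approx124$, close to the value $n=100$ in the simulations of \cite{LM15}. Our results also do not affect the false discovery rate guarantees of \cite{BGLM18}.

Some questions remain. The dichotomy in Theorem~\ref{thm:free} leaves out the cases $\kappa(T)=2/c-1$ and $\kappa(T)=\infty$. It would also be useful to extend the correction \eqref{eq:corr} to general norms, and to calibrate $c$ for non-spherical noise, perhaps with the bootstrap of \cite{LV21}.

\appendix

\section{Auxiliary Results for General Norms}
In this section, $\Omega$ is any norm that satisfies \eqref{eq:norm}, so that $\Omega^*(X^\top y)\le\sqrt n\|y\|_2$ for all $y\in\R^n$. Let $\hat\beta$ be a local minimizer of $F$ with $F(\hat\beta)<\infty$. Throughout the Appendix, we abbreviate
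\[
r:=Y-X\hat\beta,\qquad\Delta:=\hat\beta-\beta^*,\qquad E:=E(\hat\beta),\qquad u:=\hat u/n,\qquad t:=\hat t ,
\]
with $\hat t$ as in \eqref{eq:corr}. We fix $\hat w$ with $\Omega(\hat w)=1$ and $\hat w^\top X^\top r=\hat u$, and we put $v:=X\hat w$. For the $\ell_1$-norm, we take $\hat w\in W$, so that $\|v\|_2^2=n$. Finally, let
\[
m:=4\omega/c,\qquad M:=\max\{u,m\}=\tilde\lambda/(2n).
\]
The definitions and the identity $r=\varepsilon-X\Delta$ give
\begin{equation}\label{eq:basic}
R(\hat\beta)^2=2tu,\qquad F(\hat\beta)=\frac{2t}{c}+\Omega(\hat\beta),\qquad u\le R(\hat\beta),\qquad u\le E+\omega .
\end{equation}
Expanding $\|r\|_2^2=\|\varepsilon-X\Delta\|_2^2$ gives
\begin{equation}\label{eq:expand}
E^2=2tu-\sigma^2+\frac{2\varepsilon^\top X\Delta}{n}\le2tu-\sigma^2+2\omega\,\Omega(\Delta).
\end{equation}

\begin{lemma}\label{lem:comp}
If $\Omega(w)=1$ and $\|Xw\|_2=\sqrt n$, then every $b\in\R^p$ satisfies
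\[
F(b-R(b)w)\le\frac2cR(b)+\Omega(b-R(b)w)\le\Big(\frac2c+1\Big)R(b)+\Omega(b).
\]
In particular, every global minimizer satisfies
\begin{equation}\label{eq:A}
\Omega(\hat\beta)-\Omega(\beta^*)\le A:=\frac2c(\sigma-t)+\sigma .
\end{equation}
\end{lemma}
\begin{proof}
The residual of $b-R(b)w$ is $y:=Y-Xb+R(b)Xw$. It satisfies $\|y-R(b)Xw\|_2^2=nR(b)^2$. Expanding the square yields
\[
\|y\|_2^2=2R(b)\,w^\top X^\top y\le2R(b)\,\Omega^*(X^\top y).
\]
So the first term of $F$ is at most $2R(b)/c$, also when $y=0$. This is the first inequality, and the second is the triangle inequality. A vector $w$ as required exists by \eqref{eq:norm}. Taking $b=\beta^*$ and using \eqref{eq:basic} gives \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:kkt}
There is a subgradient $z\in\partial\Omega(\hat\beta)$ with $X^\top(r-tv)=\frac{c\hat u}{2}z$.
\end{lemma}
\begin{proof}
If $\hat u=0$, then $r=0$ and $t=0$, and any $z$ works. Otherwise, the function
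\[
F_v(\beta):=\frac{\|Y-X\beta\|_2^2}{c\,v^\top(Y-X\beta)}+\Omega(\beta)
\]
has a positive denominator near $\hat\beta$. There we have $F_v\ge F$, with equality at $\hat\beta$. So $\hat\beta$ is a local minimizer of $F_v$. The first term of $F_v$ is smooth, and its gradient at $\hat\beta$ is
\[
-\frac{2X^\top r}{c\hat u}+\frac{\|r\|_2^2\,X^\top v}{c\hat u^2}=-\frac{2}{c\hat u}X^\top(r-tv).
\]
Since $\Omega$ is convex, the negative of this gradient belongs to $\partial\Omega(\hat\beta)$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\hat\beta$ is a global minimizer and $2t\le Cu$ for some $C\ge2+c$, then
\[
E^2\le CM^2+4\omega\,\Omega(\beta^*)-\sigma^2/2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:A}, we have $\Omega(\Delta)\le2\Omega(\beta^*)+A$. Moreover,
\begin{equation}\label{eq:omegaA}
2\omega A=-mt+\tfrac12(2+c)m\sigma .
\end{equation}
Inserting both into \eqref{eq:expand} gives
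\[
E^2\le2t\Big(u-\frac m2\Big)+\Big(\frac{(2+c)m\sigma}{2}-\frac{\sigma^2}{2}\Big)+4\omega\,\Omega(\beta^*)-\frac{\sigma^2}{2}.
\]
The first term is at most $CM(M-m/2)$. Maximizing over $\sigma$ shows that the second term is at most $(2+c)^2m^2/8\le CMm/2$. Their sum is at most $CM^2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:rep} and Lemma~\ref{lem:u}}
From here until Appendix~\ref{app:gen}, $\Omega=\|\cdot\|_1$ and $g:=2/c-1>0$.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(i) Lemma~\ref{lem:comp} gives $F(b-R(b)w)\le G(b,w)$ for all $b\in\R^p$ and $w\in W$. Conversely, every TREX solution satisfies
\[
\|Y-X\check\beta\|_2^2=\|r-tv\|_2^2=\|r\|_2^2-2t\hat u+nt^2=nt^2 .
\]
Hence $R(\check\beta)=t$, $\hat\beta=\check\beta-R(\check\beta)\hat w$, and $G(\check\beta,\hat w)=F(\hat\beta)$. These two observations prove (i).

(ii) For $a,a'\ge0$, we have $|a-a'|=a+a'-2\min\{a,a'\}$. Therefore
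\begin{equation}\label{eq:H}
\min_{w\in W}G(b,w)=(g+2)R(b)+\|b\|_1-2\min\{R(b),\|b\|_\infty\}\ge gR(b)+\|b\|_1 .
\end{equation}
If $|b_j|\ge R(b)$, then equality holds, and the minimum is attained at $w=\sign(b_j)e_j$, where either sign may be taken if $b_j=0$. The right-hand side of \eqref{eq:H} is the square-root LASSO objective divided by $\gamma=n/g$. Under the hypothesis of (ii), its minimum therefore equals $\min G$, and $(\bar\beta,\sign(\bar\beta_j)e_j)$ minimizes $G$. Also, the first component of any minimizer of $G$ must minimize the right-hand side of \eqref{eq:H}. Both claims now follow from (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
Take the inner product of the identity in Lemma~\ref{lem:kkt} with $\hat w$, and put $\zeta:=\hat w^\top z\in[-1,1]$. This gives $\hat u-nt=c\hat u\zeta/2$. Together with \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:zeta}
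2t=(2-c\zeta)u,\qquad R(\hat\beta)^2=(2-c\zeta)u^2 ,
\end{equation}
and the lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:free}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:main1} is contained in \eqref{eq:basic}. By \eqref{eq:zeta}, we have $2t\le(2+c)u$, so the upper bound is Lemma~\ref{lem:upper} with $C=2+c$. For \eqref{eq:main2}, we distinguish two cases.

\textbf{Case 1:} $\|\Delta_{S^c}\|_1\le3\|\Delta_S\|_1$. Compatibility gives $\|\Delta\|_1\le4\sqrt s\,E/\nu$. By \eqref{eq:expand},
\[
E^2\le(2+c)u^2+\frac{8\sqrt s\,\omega}{\nu}E ,
\]
and therefore $E\le\sqrt{2+c}\,u+8\sqrt s\,\omega/\nu$.

\textbf{Case 2:} $\|\Delta_{S^c}\|_1>3\|\Delta_S\|_1$. By \eqref{eq:A},
\[
\|\Delta\|_1\le2(\|\Delta_{S^c}\|_1-\|\Delta_S\|_1)\le2(\|\hat\beta\|_1-\|\beta^*\|_1)\le2A .
\]
Now \eqref{eq:expand} and \eqref{eq:omegaA} give
\begin{align*}
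E^2&\le2t(u-m)+(2+c)m\sigma-\sigma^2\\
&\le(2+c)M(M-m)+\frac{(2+c)^2m^2}{4}\le(2+c)M^2 ,
\end{align*}
where the last step uses $2+c\le4$ and $m\le M$. In both cases, \eqref{eq:main2} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
(i) Let $P$ be the projection onto the orthogonal complement of $v$. Put $\xi:=v^\top\varepsilon/n$, so that $|\xi|\le\omega$, and $q:=\|P(\varepsilon-r)\|_2/\sqrt n$. Since $X\Delta=\varepsilon-r$, we have $E^2=(u-\xi)^2+q^2$. Lemma~\ref{lem:u} gives
\[
\|Pr\|_2^2/n=R(\hat\beta)^2-u^2\le(1+c)u^2 ,
\]
while $\|P\varepsilon\|_2/\sqrt n\ge\sigma-\omega$. By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
\sigma-\omega\le q+\sqrt{1+c}\,u&\le q+\sqrt{1+c}\,|u-\xi|+\sqrt{1+c}\,\omega\\
&\le\sqrt{2+c}\,E+\sqrt{1+c}\,\omega .
\end{align*}
The claim follows because $1+\sqrt{1+c}\le\sqrt2\sqrt{2+c}$. Only local minimality was used.

(ii) By \eqref{eq:A}, we have $\|\Delta\|_1\le2\|\beta^*\|_1+(2/c+1)\sigma$. Insert this into \eqref{eq:expand}, and use $E^2\ge0$ and $2tu\le(2+c)u^2$.

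(iii) Write $\kappa:=\kappa(T)$. If $\kappa<\infty$ and $\beta^*$ is supported in $T$, then every $\beta$ satisfies
\begin{equation}\label{eq:kappa}
\|\beta^*\|_1-\|\beta\|_1\le\|(\beta-\beta^*)_T\|_1-\|(\beta-\beta^*)_{T^c}\|_1\le\kappa E(\beta).
\end{equation}
Theorem~\ref{thm:rep}(i) and \eqref{eq:H} give
\[
gt+\|\check\beta\|_1\le\min G\le(g+2)\sigma+\|\beta^*\|_1 .
\]
By \eqref{eq:tri}, we have $E(\check\beta)\le t+\sigma$. So \eqref{eq:kappa} yields $(g-\kappa)t\le(g+2+\kappa)\sigma$, and hence
\[
2t+\sigma\le\frac{3g+4+\kappa}{g-\kappa}\,\sigma\le\frac{4(g+1)}{g-\kappa}\,\sigma=\frac{8\sigma}{2-c-c\kappa}.
\]
Finally, $E\le E(\check\beta)+t\le2t+\sigma$, and $u\le2t$ because $u^2\le R(\hat\beta)^2=2tu$.

(iv) Since $\kappa>g$, there is a vector $\eta$ with
\[
d:=\|\eta_T\|_1-\|\eta_{T^c}\|_1-g\|X\eta\|_2/\sqrt n>0 .
\]
In particular, $\eta_T\ne0$. Fix $\tau\in(0,1/2]$ with $\tau\|X\eta\|_2/\sqrt n\le\|\eta_T\|_\infty/4$, and set
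\[
\theta:=-\eta_T,\qquad h:=\min\{\tau d/\kappa,\ \|\eta_T\|_\infty/4\}.
\]
The claim is trivial if $ha\le\sigma$, so we may assume $\sigma\le a\|\eta_T\|_\infty/4$. The vector $b:=\beta^*+\tau a\eta$ then satisfies
\[
R(b)\le\sigma+\tau a\|X\eta\|_2/\sqrt n\le a\|\eta_T\|_\infty/2\le\|b\|_\infty .
\]
Thus equality holds in \eqref{eq:H} for this $b$. As $\|b\|_1=\|\beta^*\|_1-\tau a(\|\eta_T\|_1-\|\eta_{T^c}\|_1)$, we find
\[
\|\hat\beta\|_1\le\min F\le gR(b)+\|b\|_1\le\|\beta^*\|_1+g\sigma-\tau ad .
\]
By \eqref{eq:kappa} and $g<\kappa$, it follows that $E\ge(\tau ad-g\sigma)/\kappa\ge ha-\sigma$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:corr} and Corollary~\ref{cor:fast}}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $\hat w=\pm e_j$, $T:=S\cup\{j\}$, $D:=\check\beta-\beta^*$, and $\check E:=E(\check\beta)$. Since $K\ge1$, we have $c\le1/2$.

We first show that $D$ lies in the compatibility cone of $T$. Theorem~\ref{thm:rep}(i) gives $G(\check\beta,\hat w)\le G(\beta^*,\hat w)$, that is,
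\[
\frac2ct+\big\|(\beta^*-\sigma\hat w)+D+(\sigma-t)\hat w\big\|_1\le\frac2c\sigma+\|\beta^*-\sigma\hat w\|_1 .
\]
The vector $\beta^*-\sigma\hat w$ is supported in $T$, and $2/c>1$. Therefore
\[
\|D_{T^c}\|_1-\|D_T\|_1\le\frac2c(\sigma-t)+|\sigma-t|\le\Big(\frac2c+1\Big)(\sigma-t)_+ .
\]
By the Cauchy--Schwarz inequality and $t=R(\check\beta)$,
\[
\sigma t\ge\varepsilon^\top(Y-X\check\beta)/n\ge\sigma^2-\omega\|D\|_1\ge\sigma^2-c\sigma\|D\|_1/5 .
\]
So $(\sigma-t)_+\le c\|D\|_1/5$, which is also true if $\sigma=0$. Since $(2+c)/5\le1/2$, we obtain $\|D_{T^c}\|_1-\|D_T\|_1\le\|D\|_1/2$, that is, $\|D_{T^c}\|_1\le3\|D_T\|_1$. Compatibility now gives
\[
\|D_T\|_1\le K\check E,\qquad\|D\|_1\le4K\check E .
\]

Next, Lemma~\ref{lem:kkt} states that $X^\top(Y-X\check\beta)/n=(cu/2)z$. For $k\notin T$, we have $D_k=\hat\beta_k$ and thus $z_kD_k\ge0$. Hence
\[
\check E^2=\frac{\varepsilon^\top XD}{n}-\frac{cu}{2}z^\top D
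\le\omega\|D\|_1+\frac{cu}{2}\|D_T\|_1\le\Big(4\omega+\frac{cu}{2}\Big)K\check E .
\]
By \eqref{eq:zeta} and \eqref{eq:tri}, $cu/2\le ct/(2-c)\le\frac23c(\sigma+\check E)$. Also, $4\omega\le\frac45c\sigma$ and $cK\le1/2$. Therefore
\[
\check E\le\tfrac{22}{15}cK\sigma+\tfrac13\check E,\qquad\text{that is,}\qquad\check E\le\tfrac{11}{5}cK\sigma .
\]
This proves the first two bounds. For the third, the identity $X\Delta=XD-tv$ gives $|E-t|\le\check E$, and \eqref{eq:tri} gives $|t-\sigma|\le\check E$. So $|E-\sigma|\le2\check E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fast}]
If $U$ is uniform on the unit sphere of $\R^n$, then
\[
\mathbb E\,U_1^{2k}=\frac{(2k-1)!!}{n(n+2)\cdots(n+2k-2)}\le\frac{(2k-1)!!}{n^k}.
\]
Hence $\mathbb E\,e^{yU_1}\le e^{y^2/(2n)}$ for all real $y$, and $\mathbb P(|U_1|>x)\le2e^{-nx^2/2}$. Given $\varepsilon\ne0$, each ratio $x_j^\top\varepsilon/(n\sigma)$ has the law of $U_1$. A union bound gives $\mathbb P(5\omega>c\sigma)\le2pe^{-nc^2/50}=\alpha$. The assumption on $n$ is equivalent to $cK\le1/2$, so Theorem~\ref{thm:corr} applies.
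\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}\label{app:gen}
Lemma~\ref{lem:comp} with $b=\hat\beta$ gives $2t\le(2+c)R(\hat\beta)$. Since $R(\hat\beta)^2=2tu$, we obtain
\[
R(\hat\beta)\le(2+c)u,\qquad2t\le(2+c)^2u .
\]
Together with \eqref{eq:basic}, this proves the bounds on $\hat u$. Inequality \eqref{eq:gen1} follows from \eqref{eq:basic} and Lemma~\ref{lem:upper} with $C=(2+c)^2$. The lower bound in \eqref{eq:gen2} follows from
\[
\sigma-E\le R(\hat\beta)\le(2+c)u\le(2+c)(E+\omega).
\]

For the upper bound, take the inner product of the identity in Lemma~\ref{lem:kkt} with $\Delta$. Using $X\Delta=\varepsilon-r$ and $t\,v^\top r=\|r\|_2^2/2$, we find
\[
\frac{c\hat u}{2}z^\top\Delta=(\varepsilon-r)^\top(r-tv)=\frac{\|\varepsilon\|_2^2-\|X\Delta\|_2^2}{2}-t\,v^\top\varepsilon .
\]
Put $B:=c\,\Omega(\beta^*)$. Since $z^\top\Delta\ge-\Omega(\beta^*)$ and $|v^\top\varepsilon|\le n\omega$, it follows that $E^2\le\sigma^2+2t\omega+uB$. Now $2t\le(2+c)\sigma+B$ by \eqref{eq:A}, and $u\le E+\omega$. Hence
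\[
E^2\le(\sigma+2\omega)^2+B(E+2\omega).
\]
If $E>\sigma+2\omega+B$, then
\[
E^2>E(\sigma+2\omega)+EB\ge(\sigma+2\omega)^2+2\omega B+EB ,
\]
which is a contradiction. \qed

\section{Verification of Example~\ref{ex}}
In this setting, $\Omega=\|\cdot\|_1$, $R(\beta)^2=\sigma^2+\|\beta-\beta^*\|_2^2$, and $X^\top(Y-X\beta)=n(\beta^*-\beta)$.

(a) With $a:=\|\beta\|_\infty>0$, we have $F(\beta)\ge(\sigma^2+a^2)/(ca)+a$, with equality exactly when $\beta$ has one nonzero entry. The right-hand side is minimized at $a=\sigma/\sqrt{1+c}$.

(b) Lemma~\ref{lem:comp} with $b=0$ gives $F(\hat\beta)\le(2/c+1)\sqrt s\le s/2$. If $u\le1$, then
\[
F(\hat\beta)\ge\sum_{k\in S}\Big(\frac{(1-\hat\beta_k)^2}{c}+|\hat\beta_k|\Big)\ge s\Big(1-\frac c4\Big)>\frac s2 .
\]
So $u=\hat w^\top(\beta^*-\hat\beta)>1$, which forces $\hat w^\top\hat\beta<0$ and hence $\zeta=-1$. By \eqref{eq:zeta}, $E^2=R(\hat\beta)^2=(2+c)u^2$.

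(c) Put $\bar t:=3\sigma/\sqrt{9-s}$ and $\bar\beta:=\beta^*-(\bar t/3)\sign(\beta^*)$, with $\sign(0)=0$ here. Then $R(\bar\beta)=\bar t$, and $|\bar\beta_j|\ge\bar t$ for $j\in S$. The vector $\bar\beta$ satisfies the optimality conditions of the strictly convex function $3R(b)+\|b\|_1$. By Theorem~\ref{thm:rep}, $\check\beta=\bar\beta$, and $\hat w$ minimizes $\|\bar\beta-\bar tw\|_1$ over $W$. Thus $\hat w=\sign(\beta^*_j)e_j$ for some $j\in S$, and
\[
E^2=(s-1)\frac{\bar t^{\,2}}{9}+\frac{16\,\bar t^{\,2}}{9}=\frac{\sigma^2(s+15)}{9-s}.
\]

\end{document}
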